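\documentclass[a4paper]{article}
\usepackage{fullpage,enumitem,amsmath,amssymb,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Ds}{(-\Delta)^s}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ang}[1]{\langle #1\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Higher-order fractional Laplacians on eccentric convex domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that, for every $s>1$ and $n\geq2$, the weak maximum principle for $\Ds$ fails in all sufficiently eccentric linear images of any smooth bounded convex domain of $\R^n$, whether they are flat or needle-shaped. In the plane it fails in every convex domain whose aspect ratio exceeds a constant depending only on $s$. The main step shows that positivity of the Green function of a smooth convex cylinder would survive the Minkowski addition of an ellipsoid to its cross-section. This reduces the problem to a strip, where an explicit computation rules positivity out.
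\end{abstract}

\section{Introduction}

For $s>0$, let $\Ds$ be the Fourier multiplier with symbol $|\xi|^{2s}$. If $\Omega\subset\R^n$ is open and lies between two parallel hyperplanes, then for every $f\in L^2$ the equation $\Ds u=f$ in $\Omega$ has a unique weak solution $u=G_\Omega f$ in
\[
\cH^s_0(\Omega):=\{u\in H^s(\R^n): u=0\text{ in }\R^n\setminus\Omega\}.
\]
We say that $\Omega$ has the \emph{positivity preserving property} (\emph{p.p.p.}) if $G_\Omega f\geq0$ for all nonnegative $f\in C^\infty_c(\Omega)$, or equivalently for all nonnegative $f\in L^2$. When it fails, there is a sign-changing $u\in\cH^s_0(\Omega)\cap C^\infty(\Omega)$ with $\Ds u\geq0$ pointwise in $\Omega$.

The p.p.p.\ holds in every domain if $s\leq1$, and in balls for every $s>0$ \cite{na,dg}. Abatangelo, Jarohs, and Salda\~na \cite[Theorem 1.4]{ajs} showed that it fails in the ellipsoids $\{x_1^2+\dots+x_{n-1}^2+ax_n^2<1\}$ when $a$ is large and $1<s<\sqrt3+3/2$. Our main result removes the restrictions on $s$, on the shape of the domain, and on the way in which it degenerates. Throughout, smooth means $C^\infty$.

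\begin{theorem}\label{thm:main}
Let $n\geq2$, $s>1$, and let $D\subset\R^n$ be a smooth bounded convex domain with $0\in D$. There are $R>1$ and $\eps>0$, depending only on $s$ and $D$, with the following property. If $A$ is an invertible matrix with $\|A\|\,\|A^{-1}\|>R$, then the p.p.p.\ fails in $AD$, and more generally in every open set $\Omega$ with $AD\subset\Omega\subset(1+\eps)AD$.
\end{theorem}

The range $s>1$ is optimal. If $D$ is a ball, the theorem covers every ellipsoid whose longest and shortest axes have ratio larger than $R(n,s)$. In the next result no smoothness is needed, and the constant is the same for all convex domains.

\begin{theorem}\label{thm:convex}
Let $n\geq2$ and $s>1$. There is $R=R(n,s)$ with the following property. Let $\Omega\subset\R^n$ be a bounded convex domain whose John ellipsoid has semiaxes $\ell_1\leq\dots\leq\ell_n$. Then the p.p.p.\ fails in $\Omega$
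\begin{enumerate}[label=\it\roman*)]
\item if $\ell_2>R\,\ell_1$, and also
\item if $\ell_n>R\,\ell_1$ and $\lceil s\rceil$ is even.
\end{enumerate}
In particular, for each $s>1$, the ratio of diameter to inradius is bounded on the class of bounded planar convex domains with the p.p.p.
\end{theorem}

Both theorems follow by compactness from a statement about cylinders.

\begin{theorem}\label{thm:cyl}
Let $s>1$, $d,k\geq1$, and let $\omega\subset\R^d$ be a bounded convex domain. If $\omega$ is smooth (in particular, if $d=1$), or if $\lceil s\rceil$ is even, then $\omega\times\R^k$ does not have the p.p.p.
\end{theorem}

Besides \cite{ajs}, the closest earlier results are the following; see \cite[Section 1.2]{ggs} and the introductions of \cite{ajs,aj} for more.
\begin{enumerate}[label=\it\roman*)]
\item Duffin \cite{duffin} treated the strip and long rectangles for $s=n=2$.
\item Eccentric ellipses were treated by Garabedian \cite{gara} and by Shapiro and Tegmark \cite{st} for $s=2$, and by Sweers \cite{sweers} for $s=3,4$. Like \cite{ajs}, the last two works rely on explicit polynomials, which are not available in general convex domains.
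\item Kozlov, Kondrat'ev, and Maz'ya \cite{kkm} proved oscillation in narrow cones for even integers $s$. Some cylindrical domains also appear among the known local counterexamples listed in \cite{ajs}.
\item For noninteger $s$ with $\lceil s\rceil$ even, the kernel of $\Ds$ is positive off the diagonal. This was used in \cite{proc} to treat disconnected sets and dumbbells.
\end{enumerate}

The case of even $\lceil s\rceil$ in Theorem \ref{thm:cyl} is the easy one, and its proof is in the spirit of the last two items. For odd $\lceil s\rceil$ these mechanisms are absent; for instance, two disjoint equal balls do have the p.p.p.\ when $s\in(2,3)$, see \cite{aj}. In that case we use the following principle.

\begin{proposition}\label{prop:mink}
Let $s>1$, $d\geq2$, let $\omega\subset\R^d$ be a smooth bounded convex domain, and let $E\subset\R^d$ be an ellipsoid. If $\omega\times\R$ has the p.p.p., then so does $(\omega+E)\times\R$.
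\end{proposition}

The idea of transporting positivity along Hadamard's variational formula, and the role of the boundary values of the Green function, are classical for the bilaplacian, see \cite{gara,hjs}. For $s\in(0,1)$, Hadamard's formula can be found in \cite{ds}. What we add is a pair of closed quadratic equations for the boundary kernel of a cylinder. The first shows that a nonnegative kernel decreases along the axis, and the second that a decreasing kernel stays nonnegative as the cross-section grows.

Our constants $R$ are not explicit. We also leave open whether Theorem \ref{thm:convex}\,\emph{ii)} holds for odd $\lceil s\rceil$ and $n\geq3$. This would follow from Theorem \ref{thm:cyl} for nonsmooth $\omega$.

Section \ref{sec:not} fixes the notation. Section \ref{sec:expl} treats even $\lceil s\rceil$ and the strip. Proposition \ref{prop:mink} is proved in Section \ref{sec:mink}, and the three theorems in Section \ref{sec:ce}. The Appendix contains the regularity estimates and Hadamard's formula.

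\section{Notation and definitions}\label{sec:not}

From now on $s>1$ and $L:=\Ds$. We write $\ang{\cdot,\cdot}$ for the $L^2$ pairing, $\ang t=(1+|t|^2)^{1/2}$, and $F_\pm=\max\{\pm F,0\}$.

\subsection{The Green operator}

With the unitary Fourier transform, let $\cE_\sigma(u,v)=\int|\xi|^{2\sigma}\widehat u\,\overline{\widehat v}\,d\xi$. Then $u=G_\Omega f$ is defined by $\cE_s(u,v)=\ang{f,v}$ for $v\in\cH^s_0(\Omega)$, the form being coercive by Poincar\'e's inequality. If $\Omega$ is convex, then $C_c^\infty(\Omega)$ is dense in $\cH^s_0(\Omega)$. Off the diagonal, $L$ has the kernel
\begin{equation}\label{kernel}
\frac{4^s\,\Gamma(n/2+s)}{\pi^{n/2}\,\Gamma(-s)}\,|p-q|^{-n-2s}.
\end{equation}

For a convex domain $\Omega$ and open sets $\Omega_j$, all lying in a common slab, we write $\Omega_j\to\Omega$ if each compact subset of $\Omega$ is contained in $\Omega_j$, and each compact subset of $\R^n\setminus\overline\Omega$ is disjoint from $\Omega_j$, for large $j$.

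\begin{lemma}\label{lem:stab}
If $\Omega_j\to\Omega$ and $f\in L^2(\R^n)$, then $G_{\Omega_j}f\to G_\Omega f$ weakly in $H^s$. In particular, if every $\Omega_j$ has the p.p.p., so does $\Omega$.
\end{lemma}
\begin{proof}
The sequence is bounded in $H^s$. Any weak limit vanishes outside $\overline\Omega$, hence belongs to $\cH^s_0(\Omega)$, and it satisfies the equation for all test functions in $C^\infty_c(\Omega)$.
\end{proof}

\subsection{Cylinders}

Let $\omega\subset\R^d$ be a bounded convex domain. The Fourier transform in the last $k$ variables turns $G_{\omega\times\R^k}$ into the family of solution operators $g_\eta$, $\eta\in\R^k$, of the forms
\[
\cE^\eta(u,v)=\int_{\R^d}(|\xi|^2+|\eta|^2)^s\,\widehat u\,\overline{\widehat v}\,d\xi\qquad\text{on }\cH^s_0(\omega).
\]

\begin{lemma}\label{lem:bochner}
The set $\omega\times\R^k$ has the p.p.p.\ if and only if $\eta\mapsto\ang{g_\eta f,h}$ is positive definite on $\R^k$ for all nonnegative $f,h\in L^2(\omega)$. In that case $\omega\times\R$ has the p.p.p.\ too.
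\end{lemma}
\begin{proof}
We have $\ang{G(f\otimes\varphi),h\otimes\psi}=\int\ang{g_\eta f,h}\,\widehat\varphi\,\overline{\widehat\psi}\,d\eta$, and sums of nonnegative tensor products are dense in the nonnegative cone of $L^2$. A bounded continuous multiplier preserves positivity exactly when it is the Fourier transform of a finite nonnegative measure, so Bochner's theorem gives the first claim. For the second, restrict $\eta$ to a line.
\end{proof}

Let now $\Omega=\omega\times\R\subset\R^n$, $n=d+1$, with points $(x,t)$. Let $\delta=\delta(x)$ be comparable to the distance to $\partial\omega$. Hardy's inequality \cite[Section 1.4.4]{gris} gives
\begin{equation}\label{hardy}
\|v/\delta^s\|^2_{L^2(\omega)}\leq C\,\cE^\eta(v,v)\ \text{ on }\cH^s_0(\omega),\qquad\text{hence}\qquad
\|u/\delta^s\|^2_{L^2(\Omega)}\leq C\,\cE_s(u,u)\ \text{ on }\cH^s_0(\Omega).
\end{equation}

\begin{lemma}\label{lem:decay}
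For integers $0\leq m<2s+d$, in particular for $m=n+1$,
\[
\|\ang t^mG_\Omega f\|_{H^s}\leq C\|\ang t^m\delta^sf\|_{L^2(\Omega)}.
\]
\end{lemma}
\begin{proof}
For $j\leq m$ we have $|\partial_\eta^j(|\xi|^2+\eta^2)^s|\leq C(|\xi|^2+\eta^2)^{s-j/2}$. Where $|\xi|^2+\eta^2\leq1$, this is at most $C\max\{1,|\xi|^{2s-m}\}$, which is locally integrable in $\R^d$. Since $\|\widehat v\|_\infty\leq C\|v\|_{L^2}$ on $\cH^s_0(\omega)$, the map $\eta\mapsto\cE^\eta$ is of class $C^m$, and $|\partial_\eta^j\cE^\eta(u,v)|^2\leq C\,\cE^\eta(u,u)\,\cE^\eta(v,v)$. Let $f_\eta$ be the Fourier transform of $f$ in $t$, and $u_\eta=g_\eta f_\eta$. Differentiating the equation for $u_\eta$ and using \eqref{hardy}, we get inductively
\[
\cE^\eta(\partial^j_\eta u_\eta,\partial^j_\eta u_\eta)\leq C\sum_{i\leq j}\|\delta^s\partial_\eta^if_\eta\|_{L^2(\omega)}^2 .
\]
Integration in $\eta$ bounds $\|t^jG_\Omega f\|_{H^s}$ for $j\leq m$.
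\end{proof}

\subsection{Formulas in balls}

By \cite{na,dg}, the Green function of the unit ball of $\R^n$, $n\geq1$, is given by Boggio's formula
\begin{equation}\label{boggio}
k_{n,s}\,|x-y|^{2s-n}\int_0^{(1-|x|^2)(1-|y|^2)/|x-y|^2}\frac{v^{s-1}}{(1+v)^{n/2}}\,dv,\qquad k_{n,s}>0.
\end{equation}
By \cite[Corollary 4]{dkk} (see also \cite[Section 3]{ajs}), for $n=1$, $\sigma>0$, and $|x|<1$,
\begin{equation}\label{dyda}
(-\Delta)^\sigma(1-x^2)_+^\sigma=\Gamma(2\sigma+1),\qquad
(-\Delta)^\sigma(1-x^2)_+^{\sigma+1}=(\sigma+1)\Gamma(2\sigma+1)\big(1-(2\sigma+1)x^2\big).
\end{equation}

\section{Explicit obstructions}\label{sec:expl}

\begin{proposition}\label{prop:even}
If $\lceil s\rceil$ is even and $\omega\subset\R^d$ is a bounded convex domain, then $\Omega=\omega\times\R$ does not have the p.p.p.
\end{proposition}
\begin{proof}
Suppose it does, and let first $s\notin\N$, so that \eqref{kernel} is positive. Take $0\leq f\in C^\infty_c(\Omega)$, $f\neq0$, and $u=G_\Omega f\geq0$. Let $v=\chi(t/T)u$, where $0\leq\chi\in C_c^\infty(-\frac13,\frac13)$ equals $1$ near $0$. Denote by a subscript $T$ the translation by $T$ along the axis. For large $T$ we have $\cE_s(u,v_T)=\ang{f,v_T}=0$ and $\cE_s(v,u_T)=0$. By Lemma \ref{lem:decay} with $m=\lceil2s+d\rceil-1$,
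\[
0\leq\ang{u,f_T}=\cE_s(u,u_T)=\cE_s(u-v,u_T-v_T)-\cE_s(v,v_T)\leq CT^{-2m}-cT^{-d-1-2s}
\]
with $c>0$. Since $2s+d>3$, we have $2m>d+1+2s$, a contradiction for large $T$.

Let now $s$ be an even integer. For $v\in C_c^\infty(\omega)$ and $\tau\in\R$,
\[
\|\nabla v\|^2=-\ang{(\Delta+\tau^2)v,\ x\cdot\nabla v+\tfrac d2v},\qquad
\tau^2\|v\|^2=\|\nabla v\|^2+\ang{(\Delta+\tau^2)v,v}.
\]
With Poincar\'e's inequality these give $\|(\Delta+\tau^2)v\|\geq c\ang\tau\|v\|$. The form $\cE^\eta$ is a polynomial in $\eta$, and
\[
\cE^{i\tau}(v,v)=\|(\Delta+\tau^2)^{s/2}v\|^2\geq c\ang\tau^s\|v\|^2 .
\]
So $\cE^{i\tau}$ is coercive on $\cH^s_0(\omega)$, by G\aa rding's inequality. Hence $\phi(\eta)=\ang{g_\eta1,1}$ is holomorphic near the imaginary axis, and $\phi(i\tau)\to0$ as $\tau\to\infty$. By Lemma \ref{lem:bochner}, $\phi(\eta)=\int e^{i\eta t}d\mu(t)$ for an even measure $\mu\geq0$. For a characteristic function analytic at $0$, this representation stays valid up to the first singularities on the imaginary axis \cite[Theorem 7.1.1]{lukacs}. Thus $\phi(i\tau)=\int\cosh(\tau t)\,d\mu\geq\phi(0)>0$ for all $\tau$, a contradiction.
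\end{proof}

\begin{proposition}\label{prop:strip}
For every $s>1$, the strip $(-1,1)\times\R$ does not have the p.p.p.
\end{proposition}
\begin{proof}
By Proposition \ref{prop:even} we may assume $s>2$. Suppose the p.p.p.\ holds, and let $0\leq f\in C_c^\infty(-1,1)$ and $u=g_0f$. As bounded forms on $\cH^s_0(-1,1)$,
\[
\cE^\eta=\cE_s+s\eta^2\cE_{s-1}+\tfrac{s(s-1)}2\eta^4\cE_{s-2}+o(\eta^4)\qquad\text{as }\eta\to0 .
\]
Inverting this expansion gives $\phi(\eta):=\ang{g_\eta f,f}=\phi(0)-s\cE_{s-1}(u,u)\eta^2+Q(u)\eta^4+o(\eta^4)$, where
\[
Q(u):=s^2\sup_{0\neq v\in\cH^s_0(-1,1)}\frac{\cE_{s-1}(u,v)^2}{\cE_s(v,v)}-\frac{s(s-1)}2\,\cE_{s-2}(u,u).
\]
By the Cauchy--Schwarz inequality, the quadratic form $Q$ is continuous on $H^{s-2}(\R)$. Since $\phi(\eta)=\int\cos(\eta t)\,d\mu$ with $\mu\geq0$,
\[
12\,Q(u)\eta^4+o(\eta^4)=\phi(2\eta)-4\phi(\eta)+3\phi(0)=2\int(1-\cos\eta t)^2d\mu\geq0 .
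\]
So $Q(u)\geq0$.

We now concentrate $f$ at the endpoints. Let $w_\rho(x)=(\rho^2-x^2)_+^{s-1}$. For $n=1$, the substitution $v=(\rho^2-x^2)(\rho^2-y^2)/(\rho^2|x-y|^2)$ turns \eqref{boggio} into
\[
2k_{1,s}\int_0^1w_\rho(x)w_\rho(y)\,(\rho^2+xy)\,\rho^{-2s}\,d\rho .
\]
Thus, if $f\neq0$ is even and supported near $\pm1$, then $u$ is a positive multiple of an average of functions $w_\rho$ with $\rho$ near $1$. As $\rho\mapsto w_\rho$ is continuous in $H^{s-1}$, it follows that $Q(w_1)\geq0$.

Let $I=\int w_1$, so that $\int x^2w_1=\frac{I}{2s+1}$ and $\int(1-x^2)_+^s=\frac{2sI}{2s+1}$. By \eqref{dyda} with $\sigma=s-1$, $s$, and $s-2$,
\begin{gather*}
\cE_{s-1}(w_1,v)=\Gamma(2s-1)\int v,\qquad
\sup_v\frac{(\int v)^2}{\cE_s(v,v)}=\frac{2sI}{(2s+1)\Gamma(2s+1)},\\
\cE_{s-2}(w_1,w_1)=(s-1)\Gamma(2s-3)\frac{4I}{2s+1}=\frac{2\,\Gamma(2s-1)\,I}{(2s-3)(2s+1)} .
\end{gather*}
Therefore
\[
Q(w_1)=\frac{\Gamma(2s-1)I}{2s+1}\Big(\frac{s^2}{2s-1}-\frac{s(s-1)}{2s-3}\Big)
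=-\frac{s\,\Gamma(2s-1)\,I}{(2s+1)(2s-1)(2s-3)}<0,
\]
a contradiction.
\end{proof}

\section{Minkowski sums}\label{sec:mink}

Let $\omega$ and $E$ be as in Proposition \ref{prop:mink}, so that $n=d+1\geq3$. For $\lambda\in[0,1]$ put
\[
\omega_\lambda=\omega+\lambda E,\qquad\Sigma_\lambda=\partial\omega_\lambda,\qquad\Omega_\lambda=\omega_\lambda\times\R,\qquad G_\lambda=G_{\Omega_\lambda}.
\]
Let $\nu$ be the outer unit normal. For a boundary point $x$, let $x'$ be the point of $\partial E$ with outer normal $\nu(x)$. The map $x\mapsto x+\lambda x'$ is a bijection from $\Sigma_0$ to $\Sigma_\lambda$ which preserves normals. Its differential is the identity plus $\lambda$ times a product of two positive semidefinite operators, so it is invertible. Hence the $\Sigma_\lambda$ form a smooth family. We identify them through these maps: each point $x$ moves with constant velocity $x'$, and $\partial_\lambda$ is the derivative along this motion. The resulting distances are uniformly equivalent.

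Choose $\delta>0$ in $\omega_\lambda$, smooth in $(x,\lambda)$ and equal to the distance to $\Sigma_\lambda$ near $\Sigma_\lambda$. Let $\gamma u$ be the trace of $u/\delta^s$ on $\partial\Omega_\lambda$, and $\kappa=\Gamma(1+s)^2$. The integration variable on $\partial\Omega_\lambda$ is $\zeta=(w,\tau)$. We often omit $\lambda$. The next two lemmas do not assume the p.p.p.\ and are proved in the Appendix.

\begin{lemma}\label{lem:reg}
The following hold, with bounds independent of $\lambda$.
\begin{enumerate}[label=\it\roman*)]
\item If $f\in C^\infty_c(\R^n)$, then $Gf/\delta^s$ is smooth on $\overline\Omega$, and its derivatives of every order $\geq0$ are $O(\ang t^{-n-1})$. Its supremum stays bounded when $f$ is translated.
\item Off the diagonal, $G$ has a symmetric kernel $G(p,q)=\delta(p)^s\delta(q)^sH(p,q)$. The function $H$ is smooth for $p\neq q$ in $\overline\Omega$ and, with its derivatives, continuous in $\lambda$. For $j\geq0$,
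\[
|\nabla^jH(p,q)|\leq C_j\begin{cases}|p-q|^{-n-j}&\text{if }\delta(q)\leq|p-q|\leq1,\\ |p-q|^{-n-1}&\text{if }|p-q|\geq1.\end{cases}
\]
\item For $y\in\Sigma$, the function $t^nH((y,t),(y,0))$ has a positive limit as $t\downarrow0$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{lem:had}
For $f,h\in C^\infty_c(\R^n)$,
\begin{equation}\label{H1}
\frac{d}{d\lambda}\ang{G_\lambda f,h}=\kappa\int_{\partial\Omega_\lambda}(\gamma G_\lambda f)(\gamma G_\lambda h)\;w'\cdot\nu(w)\,d\zeta .
\end{equation}
If $X$ is an affine vector field with $DX+DX^T=2\mu\,\mathrm{Id}$, then for $p\neq q$ in $\Omega$,
\begin{equation}\label{H2}
\frac{\big(X(p)\cdot\nabla_p+X(q)\cdot\nabla_q+(n-2s)\mu\big)G(p,q)}{\delta(p)^s\delta(q)^s}
=-\kappa\int_{\partial\Omega}H(p,\zeta)H(q,\zeta)\,X\cdot\nu\,d\zeta .
\end{equation}
\end{lemma}

\subsection{Two equations for the boundary kernel}

For $x,y\in\Sigma$ and $t\neq0$ define
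\[
K(x,y;t)=\kappa\,H((x,t),(y,0)),\qquad J=tK,\qquad U=-\partial_tK,\qquad r=|x-y| .
\]
The kernel $K$ is even in $t$ and symmetric in $x,y$. By convexity and smoothness, the weights
\begin{equation}\label{ab}
a(w,y)=(w-y)\cdot\nu(w),\quad b(w,y)=(w'-y')\cdot\nu(w)\qquad\text{satisfy}\qquad0\leq a,b\leq C|w-y|^2 .
\end{equation}
For functions on $(0,\infty)$ put
\[
(F_1\diamond F_2)(t)=\iint_{|\tau-\sigma|<t<\tau+\sigma}F_1(\tau)F_2(\sigma)\,d\tau\,d\sigma,\qquad [F]=\int_0^\infty tF(t)\,dt .
\]
Then $[F_1\diamond F_2]=2[F_1][F_2]$. The product $\diamond$ arises because, for $F_1$ odd, $F_2$ even, and $t>0$,
\begin{equation}\label{conv}
(F_1*F_2)(t)=\int_0^\infty F_1(\tau)\big(F_2(|t-\tau|)-F_2(t+\tau)\big)d\tau=\big(F_1\diamond(-\partial_tF_2)\big)(t).
\end{equation}
For $c\in\{a,b\}$ and kernels $F_i(x,y;t)$ let
\[
\cB_c(F_1,F_2)(x,y)=\int_\Sigma\Big(c(w,y)\,F_1(x,w)\diamond F_2(w,y)+c(w,x)\,F_1(y,w)\diamond F_2(w,x)\Big)dw .
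\]
For functions of $(x,y)$ only, define $B_c$ by the same formula with $\diamond$ replaced by twice the ordinary product. Both bilinear maps preserve nonnegativity, and $[\cB_c(F_1,F_2)]=B_c([F_1],[F_2])$.

\begin{lemma}\label{lem:eq}
Let $\beta=(x-y)\cdot(x'-y')$. For all $x,y\in\Sigma$ and $t>0$,
\begin{align}
(r^2+t^2)\,U&=nJ+\cB_a(J,U),\label{S}\\
\partial_\lambda J&=-\beta\,U+\cB_b(J,U).\label{F}
\end{align}
\end{lemma}
\begin{proof}
Fix $x,y,t$. For small $\eps>0$ let $x_\eps=x-\eps\nu(x)$, $y_\eps=y-\eps\nu(y)$, $p_\eps=(x_\eps,t)$, and $q_\eps=(y_\eps,0)$. Apply \eqref{H2} at $(p_\eps,q_\eps)$ with
\[
X(w,\tau)=\big(t(w-y)-\tau(x-y),\ t\tau+(w-y)\cdot(x-y)\big),\qquad\mu=t .
\]
We have $X(q_0)=0$ and $X(p_0)=(0,r^2+t^2)$, so $X\cdot\nabla\delta=t\eps$ at both $p_\eps$ and $q_\eps$. Hence
\begin{equation}\label{Seps}
\big(X(p_\eps)\cdot\nabla_p+X(q_\eps)\cdot\nabla_q+nt\big)H
=-\kappa\int_{\partial\Omega}H(p_\eps,\zeta)H(q_\eps,\zeta)\big((t-\tau)a(w,y)+\tau a(w,x)\big)d\zeta .
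\end{equation}
Next apply \eqref{H2} with $X(w,\tau)=\big((t-\tau)y'+\tau x',\,-w\cdot(x'-y')\big)$ and $\mu=0$. The numerator on the left is
\[
t(x'\cdot\nabla_x+y'\cdot\nabla_y)G-\beta_\eps\partial_tG,\qquad\beta_\eps=(x_\eps-y_\eps)\cdot(x'-y').
\]
Add $t$ times the kernel form of \eqref{H1}. The points $x_\eps,y_\eps$ move with velocities $x',y'$ and stay at distance $\eps$ from $\Sigma_\lambda$, so
\begin{equation}\label{Feps}
t\frac{d}{d\lambda}H(p_\eps,q_\eps)=\beta_\eps\partial_tH
+\kappa\int_{\partial\Omega}H(p_\eps,\zeta)H(q_\eps,\zeta)\big((t-\tau)b(w,y)+\tau b(w,x)\big)d\zeta .
\end{equation}

Multiply \eqref{Seps} and \eqref{Feps} by $\kappa$. By \eqref{conv}, the two integral terms become $\cB_a(J,U)$ and $\cB_b(J,U)$, with $x_\eps,y_\eps$ in place of $x,y$ in the arguments of $J$ and $U$. Since $|p_\eps-\zeta|\geq\frac12|p_0-\zeta|$, and likewise for $q_\eps$, Lemma \ref{lem:reg} and \eqref{ab} bound the first integrand of $\cB_c$ by
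\[
C\,\Psi(|x-w|+\tau)\,\Psi(|w-y|+\sigma),\qquad\Psi(\varrho)=\min\{\varrho^{1-n},\varrho^{-n}\},
\]
uniformly in $\eps$ and $\lambda$. The second integrand is symmetric to it. In the region of integration $|\tau-\sigma|<t$. Moreover, if one of $\tau,\sigma$ has a value $\theta<t/2$, then the other exceeds $t/2$ and ranges over an interval of length $2\theta$. As $\varrho^{2-n}$ is locally integrable in dimension $n-1$, the bound is integrable. Now let $\eps\downarrow0$, after integrating \eqref{Feps} in $\lambda$, and use dominated convergence.
\end{proof}

Put $\alpha=d-\frac32$ and $\|F\|=\sup_{x\neq y}r^\alpha|F(x,y)|$. By Lemma \ref{lem:reg}, the functions $[|J|]$ and $r^2[|U|]$ are $O(r^{2-d})$, up to a logarithm when $d=2$. Since $\Sigma$ has dimension $d-1$, we thus have
\begin{equation}\label{bounds}
[|J|]+r^2[|U|]\leq Cr^{\frac14-\alpha},\qquad
\int_\Sigma\frac{dw}{|x-w|^{\alpha}|w-y|^{\theta}}\leq Cr^{-(\theta-\frac14)_+}\quad\text{for }0\leq\theta\leq\alpha .
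\end{equation}
For $x\neq y$, integration by parts gives $[U]=\int_0^\infty K\,dt$ and $\lim_{T\to\infty}\int_0^Tt^3U\,dt=3[J]$. Integrating \eqref{S} against $t\,dt$, we obtain
\begin{equation}\label{moment}
r^2[U]=(n-3)[J]+B_a([J],[U])\qquad\text{for }x\neq y .
\end{equation}
The sign of $n-3$ is essential in what follows.

\subsection{Propagation of positivity}

\begin{lemma}\label{lem:irr}
If $K\geq0$ for some $\lambda$, then, for this $\lambda$, $K(x,y;\cdot)\not\equiv0$ for all $x,y\in\Sigma$.
\end{lemma}
\begin{proof}
Write $x\sim y$ if $K(x,y;\cdot)\not\equiv0$. This relation is open and symmetric, and it is reflexive by Lemma \ref{lem:reg}\,\emph{iii)}. Fix $y$ and let
\[
O_y=\{w\in\Sigma:a(w,y)>0\}=\{w\in\Sigma:\nu(w)\neq\nu(y)\}.
\]
This set is connected, because radial projection from $y$ maps it homeomorphically onto an open hemisphere. Since $[J],[U]\geq0$ and $n\geq3$, identity \eqref{moment} shows that
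\begin{equation}\label{trans}
x\sim w,\quad w\sim y,\quad w\in O_y\qquad\Longrightarrow\qquad x\sim y .
\end{equation}
Nearby points are related, so $\{w\in O_y:w\sim y\}$ is open and closed in $O_y$. If it were empty, \eqref{S} with $x=y$ would say that $t^nK(y,y;t)$ is constant, contradicting Lemma \ref{lem:reg}\,\emph{ii)} and \emph{iii)}. So $w\sim y$ for all $w\in O_y$. Finally, if $x\notin O_y$, then $O_x=O_y$, and \eqref{trans} applies with any $w\in O_y$.
\end{proof}

The next lemma shows that $K\geq0$ implies $U\geq0$, in a form which is stable under perturbation.

\begin{lemma}\label{lem:mono}
If $K\geq0$ for $\lambda=\lambda_0$, then there is $C$ such that $\|r^2[U_-]\|\leq C\|[J_-]\|$ for all $\lambda$ near $\lambda_0$.
\end{lemma}
\begin{proof}
Fix $M\geq\operatorname{diam}\omega_1$ and let $\vartheta(\tau)=1-\frac{\tau^2}{2(M^2+\tau^2)}$. The measure $t\,dt$ on $(|\tau-\sigma|,\tau+\sigma)$ has mass $2\tau\sigma$, and half of it lies where $t^2\geq\tau^2+\sigma^2$. Hence
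\begin{equation}\label{gain}
\int_{|\tau-\sigma|}^{\tau+\sigma}\frac{M^2t}{M^2+t^2}\,dt\leq2\tau\sigma\,\vartheta(\tau).
\end{equation}
By \eqref{S},
\[
(r^2+t^2)U_-\leq nJ_-+\cB_a(J_+,U_-)+\cB_a(J_-,|U|).
\]
Multiply by $M^2t/(M^2+t^2)$ and integrate. Using $M^2(r^2+t^2)\geq r^2(M^2+t^2)$, \eqref{gain}, \eqref{ab}, and \eqref{bounds}, we find that $F=r^2[U_-]$ satisfies
\begin{equation}\label{sub}
F\leq T_\lambda F+C\|[J_-]\|\,r^{-\alpha},\qquad\text{where}\quad T_\lambda F:=B_a\big([\vartheta J_+],r^{-2}F\big).
\end{equation}
The linear operator $T_\lambda$ preserves nonnegativity. We show that it is a contraction for a norm equivalent to $\|\cdot\|$.

Let first $\lambda=\lambda_0$, $T=T_{\lambda_0}$, and $W=r^2[U]\geq0$. By \eqref{moment},
\[
W-TW\geq B_a\big([(1-\vartheta)J],[U]\big).
\]
By Lemma \ref{lem:irr} and Fatou's lemma, the functions $[(1-\vartheta)J]$ on $\Sigma\times\Sigma$ and $y\mapsto\int_\Sigma a(w,y)[U](w,y)\,dw$ on $\Sigma$ are positive and lower semicontinuous. So $W-TW\geq c>0$, and telescoping gives $\sum_{i\geq0}T^i1\leq W/c\leq Cr^{-\alpha}$. By \eqref{ab} and \eqref{bounds}, $T^ir^{-\alpha}\leq C_ir^{-(\alpha-i/4)_+}$, which is bounded once $i\geq4\alpha$. Therefore $S:=\sum_{i\geq0}T^ir^{-\alpha}$ satisfies, for some $C_*$,
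\[
r^{-\alpha}\leq S\leq C_*r^{-\alpha},\qquad TS=S-r^{-\alpha}\leq(1-1/C_*)S .
\]

As $\lambda\to\lambda_0$, the surface element and the quotient $a(w,y)/|w-y|^2$ converge uniformly; for the latter, note that $\partial_\lambda a=b$ and $\partial_\lambda|w-y|^2$ are $O(|w-y|^2)$. Moreover $[\vartheta J_+]$ converges in the norm $\|\cdot\|$, by Lemma \ref{lem:reg} away from the diagonal and by \eqref{bounds} near it. Thus $T_\lambda S\leq(1-1/(2C_*))S$ for $\lambda$ near $\lambda_0$. Since $\sup F/S$ is finite by \eqref{bounds}, inequality \eqref{sub} gives $\sup F/S\leq C\|[J_-]\|$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:mink}]
We may assume $0\in E$.

\emph{Step 1: $K\geq0$ for all $\lambda\in[0,1]$.} This holds for $\lambda=0$ and is a closed condition. It suffices to show that, if it holds at $\lambda_0<1$, then it holds for all slightly larger $\lambda$. By \eqref{F}, for fixed $x,y,t$ and almost every $\lambda$,
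\[
\partial_\lambda J_-\leq\beta\,U\mathbf 1_{\{K<0\}}+\cB_b(J_-,|U|)+\cB_b(|J|,U_-).
\]
Here $|\beta|\leq Cr^2$ and $U\mathbf 1_{\{K<0\}}=\partial_tK_-$ for almost every $t$. As $K_-(t)\leq\int_t^\infty U_-$, we have for $x\neq y$
\[
\big|[U\mathbf 1_{\{K<0\}}]\big|=\int_0^\infty K_-\,dt\leq[U_-].
\]
Integrate the differential inequality from $\lambda_0$ to $\lambda$, and then against $t\,dt$. By \eqref{ab}, \eqref{bounds}, and Lemma \ref{lem:mono}, the bounded function $N(\lambda)=\|[J_-]\|$ satisfies
\[
N(\lambda)\leq C\int_{\lambda_0}^\lambda\big(N+\|r^2[U_-]\|\big)\leq C\int_{\lambda_0}^\lambda N
\]
for $\lambda\geq\lambda_0$ close to $\lambda_0$. Gronwall's lemma gives $N=0$ there.

\emph{Step 2: $\gamma G_\lambda f\geq0$ for $0\leq f\in C_c^\infty(\R^n)$.} Let $\Theta(\lambda)$ be the supremum of $(\gamma G_{\lambda'}\tilde f)_-$ over all boundary points, all $\lambda'\leq\lambda$, and all translates $\tilde f$ of $f$. It is bounded, and $\Theta(0)=0$. Fix $y\in\Sigma_0$ and $t\in\R$. Replacing $E$ by $E-y'$ only translates each $\Omega_\lambda$. The point $y$ is then at rest, and the normal velocity in \eqref{H1} becomes $b(w,y)$. Let $u_\lambda$ be the solution with datum $\tilde f$ in the translated domain. Integrate \eqref{H1} in $\lambda$, let $h$ concentrate at $(y_\eps,t)$, divide by $\eps^s$, and let $\eps\downarrow0$. By Lemma \ref{lem:reg} and \eqref{ab}, dominated convergence gives
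\[
\gamma u_\lambda(y,t)=\gamma u_0(y,t)+\int_0^\lambda\!\!\int K(y,w;t-\tau)\,b(w,y)\,\gamma u_{\lambda'}(w,\tau)\,d\zeta\,d\lambda' .
\]
The kernel $Kb$ is nonnegative and has uniformly bounded integral in $\zeta$. Hence $\Theta(\lambda)\leq C\int_0^\lambda\Theta$, and $\Theta=0$.

\emph{Step 3.} Since $0\in E$, we have $w'\cdot\nu(w)>0$. By \eqref{H1} and Step 2, $\ang{G_1f,h}\geq\ang{G_0f,h}\geq0$ for all nonnegative $f,h\in C^\infty_c(\R^n)$.
\end{proof}

\section{Counterexamples to positivity preserving properties in convex domains}\label{sec:ce}

\begin{proof}[Proof of Theorem \ref{thm:cyl}]
By Lemma \ref{lem:bochner} we may take $k=1$. By Propositions \ref{prop:even} and \ref{prop:strip}, only smooth $\omega$ with $d\geq2$ remain. Suppose $\omega\times\R$ has the p.p.p., and let $E_j=\{x_1^2+j^{-2}(x_2^2+\dots+x_d^2)<1\}$. By Proposition \ref{prop:mink}, the sets $(\omega+E_j)\times\R$ have the p.p.p. They increase to $I\times\R^d$ for a bounded interval $I$. By Lemmas \ref{lem:stab} and \ref{lem:bochner}, the strip $I\times\R$ has the p.p.p., contradicting Proposition \ref{prop:strip}.
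\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:convex}]
The p.p.p.\ is invariant under similarities. Suppose one of the statements is false. Then there are open sets $\Omega_j$ with the p.p.p.\ such that
\[
\Lambda_jD_j\subset\Omega_j\subset(1+1/j)\Lambda_jD_j,\qquad
\Lambda_j=\operatorname{diag}(\ell_{1,j},\dots,\ell_{n,j}),\qquad1=\ell_{1,j}\leq\dots\leq\ell_{n,j}\to\infty .
\]
For Theorem \ref{thm:main}, the $D_j$ are orthogonal images of $D$, by the singular value decomposition. For Theorem \ref{thm:convex}, they are convex domains lying between the balls of radii $1$ and $n$ centred at $0$, by John's theorem.

Along a subsequence, $D_j$ converges in the Hausdorff sense to a convex domain $D_\infty\ni0$, and $\Lambda_j^{-1}$ converges to a diagonal matrix $P$ of rank $d$, where $1\leq d\leq n-1$. The gauge functions converge locally uniformly, so
\[
\Omega_j\to\{p\in\R^n:Pp\in D_\infty\}=\omega\times\R^{n-d},
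\]
where $\omega$ is a linear image of the section $D_\infty\cap(\R^d\times\{0\})$. By Lemma \ref{lem:stab} this cylinder has the p.p.p.

For Theorem \ref{thm:main}, $D_\infty$ is an orthogonal image of $D$, and its sections through the interior point $0$ are smooth. For Theorem \ref{thm:convex}\,\emph{i)} we have $\ell_{2,j}\to\infty$, so $d=1$. For Theorem \ref{thm:convex}\,\emph{ii)}, $\lceil s\rceil$ is even. Each case contradicts Theorem \ref{thm:cyl}.
\end{proof}

\appendix
\section{Regularity and Hadamard's formula}

We use two published results, valid in a smooth bounded domain $V$ with regularized distance $\delta$.

The first is due to Grubb \cite[Proposition 1, Theorems 2 and 4, and Section 4]{grubb}. There are Hilbert spaces $H^{s(\sigma)}(\overline V)$, $\sigma\geq s$, with $H^{s(s)}=\cH^s_0(V)$ and $\bigcap_\sigma H^{s(\sigma)}=\delta^sC^\infty(\overline V)$. A classical pseudodifferential operator of order $m$ with the $s$-transmission property, followed by restriction to $V$, maps $H^{s(\sigma)}$ continuously into $H^{\sigma-m}(V)$. This applies to $L$, with $m=2s$, and to the commutator $P_\varphi=L\varphi-\varphi L$ with a smooth function $\varphi$, with $m=2s-1$. Moreover, $u\in\cH^s_0(V)$ and $Lu\in H^{\sigma-2s}(V)$ imply $u\in H^{s(\sigma)}$. Thus $L:H^{s(\sigma)}\to H^{\sigma-2s}(V)$ is an isomorphism.

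The second is due to Ros-Oton and Serra \cite[Theorem 1.5]{rs}: for $u,v\in\delta^sC^\infty(\overline V)$, extended by zero,
\begin{equation}\label{ibp}
\int_V(Lu\,\partial_iv+\partial_iu\,Lv)=-\kappa\int_{\partial V}\gamma u\,\gamma v\,\nu_i .
\end{equation}

\begin{proof}[Proof of Lemma \ref{lem:reg}]
\emph{A local estimate.} Let $\widetilde\Omega=(\Omega_\lambda-q_0)/\rho$ with $q_0\in\partial\Omega_\lambda$ and $0<\rho\leq1$, and let $\tilde\delta=\delta(q_0+\rho\,\cdot)/\rho$. Let $B\Subset B'$ be concentric balls of fixed radii in a fixed bounded region. We claim that for each $k$ there are $k'$ and $C$, independent of $\lambda,q_0,\rho$, such that for $u\in\cH^s_0(\widetilde\Omega)$
\begin{equation}\label{local}
\|u/\tilde\delta^s\|_{C^k(B\cap\widetilde\Omega)}\leq C\Big(\|Lu\|_{C^{k'}(B'\cap\widetilde\Omega)}+\|u\|_{H^s(B')}+\int|u(p)|\ang p^{-n-2s}dp\Big).
\end{equation}
By a covering argument and interior elliptic estimates, it suffices to treat balls of a small fixed radius centred on the boundary. Up to rigid motions, the pieces of boundary which occur are almost flat graphs and form a precompact family in $C^\infty$. Near $B'$, the set $\widetilde\Omega$ therefore coincides with $V=\Phi(V_0)$, where $V_0$ is a fixed smooth bounded domain and $\Phi$ ranges in a $C^\infty$-compact family of diffeomorphisms.

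Pulled back to $V_0$, the operators $L$ and $P_\varphi$ form compact families of $s$-transmission operators. By the closed graph theorem, the induced map on $H^{s(\sigma)}(\overline{V_0})$ depends continuously, in operator norm, on such an operator. So the norms in Grubb's theorem, including that of the inverse of $L$, are uniformly bounded.

Take cutoffs $\chi_i\in C^\infty_c(B')$, equal to $1$ on $B$, with $\chi_i=1$ near $\operatorname{supp}\chi_{i+1}$. In $V$,
\[
L(\chi_{i+1}u)=\chi_{i+1}Lu+P_{\chi_{i+1}}(\chi_iu)-\chi_{i+1}L\big((1-\chi_i)u\big).
\]
By \eqref{kernel}, every $C^k$ norm of the last term is controlled by the integral in \eqref{local}. Inductively, the norm of $\chi_iu$ in $H^{s(s+i)}$ is bounded by the right-hand side of \eqref{local}. Taking $i$ large proves the claim. Note also that the constants in \eqref{hardy} and Lemma \ref{lem:decay} are uniform in $\lambda$, since the $\omega_\lambda$ form a smooth compact family.

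\emph{i)} Combine \eqref{local} for $\rho=1$ with Lemma \ref{lem:decay} for $m=n+1$.

\emph{ii)} Let $\delta(q)\leq|p-q|=\rho\leq1$, and rescale about a boundary point nearest to $q$. Let $N_p,N_q$ be the intersections of $\widetilde\Omega$ with the balls of radius $\frac13$ around the rescaled points. For $\varphi\in C^\infty_c(N_q)$ put $u=G_{\widetilde\Omega}(\varphi/\tilde\delta^s)$. The second inequality in \eqref{hardy} is scale invariant and gives
\[
\cE_s(u,u)^{1/2}+\|u/\tilde\delta^s\|_{L^2}\leq C\|\varphi\|_{L^2}.
\]
As $\tilde\delta(p)\leq C|p|$, this bounds the last two terms of \eqref{local}. Hence $\|u/\tilde\delta^s\|_{C^k(N_p)}\leq C_k\|\varphi\|_{L^2}$ for every $k$.

So the map $\varphi\mapsto u/\tilde\delta^s$ has a kernel $\widetilde H$ whose derivatives of all orders in the first variable are bounded in $L^2(N_p\times N_q)$. By symmetry the same holds in the second variable. Extend in each variable from the convex sets $N_p,N_q$ and use the Fourier transform: the mixed derivatives are bounded in $L^2$ too. Thus $\widetilde H$ is bounded in every $C^k(N_p\times N_q)$. Since $\widetilde H=\rho^nH(q_0+\rho\,\cdot,q_0+\rho\,\cdot)$, the first estimate follows.

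The same argument with $\rho=1$ and Lemma \ref{lem:decay} gives the second estimate, and uniform bounds near any pair $p\neq q$. Continuity in $\lambda$ follows from these bounds, Lemma \ref{lem:stab}, and the Arzel\`a--Ascoli theorem.

\emph{iii)} Take $q_0=(y,0)$. As $\rho\downarrow0$, the sets $\widetilde\Omega$ increase to a half-space $\Pi$. For $f\in C^\infty_c(\Pi)$,
\[
\ang{G_{\widetilde\Omega}f,f}\longrightarrow\sup_{v\in C^\infty_c(\Pi)}\big(2\ang{f,v}-\cE_s(v,v)\big),
\]
and the same holds for balls increasing to $\Pi$. By polarization, the Green functions of $\widetilde\Omega$ converge off the diagonal, as distributions, to the limit of the rescaled formula \eqref{boggio}. This limit is \eqref{boggio} with upper limit of integration $4\operatorname{dist}(p,\partial\Pi)\operatorname{dist}(q,\partial\Pi)/|p-q|^2$. The kernels $\widetilde H$ are uniformly Lipschitz near $(e_n,0)$, so $\rho^nH((y,\rho),(y,0))=\widetilde H(e_n,0)\to4^sk_{n,s}/s$.
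\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:had}]
Let $Z=(Z_1,\dots,Z_n)$ be a smooth vector field, bounded together with all its derivatives, and write $Zu=Z\cdot\nabla u$. For $u,v\in C^\infty_c(\R^n)$,
\[
\cC_Z(u,v):=\cE_s(Zu,v)+\cE_s(u,Zv)=-\cE_s(u\operatorname{div}Z,v)-\sum_i\ang{P_{Z_i}u,\partial_iv}.
\]
Since $P_{Z_i}$ maps $H^s$ into $H^{1-s}$, the right-hand side extends $\cC_Z$ continuously to $H^s\times H^s$.

Let $u,v\in\delta^sC^\infty_c(\overline\Omega)$. Apply \eqref{ibp} to $Z_iu$ and $v$ in a smooth bounded truncation of $\Omega$, and sum over $i$. The function $\partial_iv$ is a limit of elements of $C_c^\infty(\Omega)$ in $H^{s-1}$, so $\int_\Omega P_{Z_i}u\,\partial_iv$ agrees with the duality pairing above. We obtain
\begin{equation}\label{ibp2}
\cC_Z(u,v)-\int_\Omega(Lu\,Zv+Zu\,Lv)=\kappa\int_{\partial\Omega}\gamma u\,\gamma v\;Z\cdot\nu .
\end{equation}
This also holds for $Z=X$, which we may cut off outside the supports. By the behaviour of $\cE_s$ under similarities, $\cC_X=(2s-n)\mu\,\cE_s$.

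For both kinds of fields, \eqref{ibp2} extends to $u=Gf$ and $v=Gh$. Indeed, multiply $u$ and $v$ by a cutoff $\chi(t/T)$ and let $T\to\infty$. The products converge in $H^s$. By Lemma \ref{lem:reg}\,\emph{i)}, Grubb's theorem, and \eqref{kernel}, their images under $L$ converge boundedly and pointwise in $\Omega$, while their images under $Z$ are $O(\ang t^{-n})$. So dominated convergence applies. With $Z=X$ and $f,h\in C_c^\infty(\Omega)$ of disjoint supports, \eqref{ibp2} is the weak form of \eqref{H2}.

For \eqref{H1}, extend the motion of $\Sigma_\lambda$ to a compactly supported smooth isotopy $\Phi_\lambda$ of $\R^d$, and let it act trivially on $t$. Its velocity field $Z$ satisfies $Z\cdot\nu=w'\cdot\nu(w)$ on $\partial\Omega_\lambda$. With $v_\lambda=v\circ\Phi_\lambda^{-1}$,
\[
\ang{G_\lambda f,f}=\max_{v\in\cH^s_0(\Omega_0)}\big(2\ang{f,v_\lambda}-\cE_s(v_\lambda,v_\lambda)\big).
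\]
The expression in brackets has $\lambda$-derivative $\cC_Z(v_\lambda,v_\lambda)-2\ang{f,Zv_\lambda}$, first for smooth $v$ and then by density. This derivative is jointly continuous in $(\lambda,v)$. The pulled-back forms are uniformly coercive and Lipschitz in $\lambda$, so the maximizer is continuous in $\lambda$. Hence the derivative of the maximum is this derivative evaluated at $v_\lambda=G_\lambda f$. Now \eqref{ibp2} and polarization give \eqref{H1}.
\end{proof}

\end{document}
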